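# Optimal depth-limited quantum amplitude estimation from exceptional values

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that no circuit may call a state-preparation unitary more than $M$ times. Estimating an amplitude to within $\epsilon\ll1/M$, with failure probability $\delta$, then takes of order $N_*=\ln(1/\delta)/(M\epsilon^2)$ calls. For large $M$ and small $\delta$, the heuristic analysis of maximum-likelihood amplitude estimation by Callison and Browne predicts $\frac34N_*$ calls, except near certain 'exceptional' amplitudes. We prove that the best non-adaptive count is $\frac12N_*$, the value suggested by the largest possible Fisher information. We then show that this is not the true limit. Steering exceptional values next to a preliminary estimate reduces the expected count, for every amplitude, to at most $N_*/(2+\frac32\ln3)\approx0.274N_*$ to leading order. We prove that no depth-limited algorithm has a smaller constant.

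## 1 Introduction

Many proposed uses of quantum computers, Monte Carlo integration among them [1], reduce to estimating the probability that a circuit returns a marked outcome. Quantum amplitude estimation (QAE) [2] does this quadratically faster than sampling. The full speedup requires long coherent circuits, so early devices will have to combine many shorter ones.

Maximum-likelihood QAE (MLQAE) [3] suits this setting, since it uses only Grover circuits and classical inference. Callison and Browne [4] derived an approximate formula for the number of calls that it needs at a given depth, precision and confidence. They found that the formula fails near *exceptional values* of the amplitude, and proposed a heuristic remedy. Later work has established the optimal order of the cost [9, 10], but not its leading constant.

Here we find the constant for the expected cost at high confidence. We first make the formula of [4] rigorous for a modified non-adaptive algorithm, for all amplitudes and with one third fewer calls. Our main result is that an adaptive algorithm which seeks out exceptional values gains a further factor $1+\frac34\ln3\approx1.82$, and that this is optimal.

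Section 2 gives the model and earlier work, and section 3 states the results. Section 4 analyses the information available near an exceptional value. Section 5 presents the algorithm, section 6 proves the lower bounds, and section 7 lists open questions. Longer derivations are in the appendices.

## 2 Background

### 2.1 Problem definition

A unitary $\hat A$ prepares $\sqrt a\,|A_G\rangle+\sqrt{1-a}\,|A_B\rangle$, where a flag qubit distinguishes the good and bad components. A *call* is a use of $\hat A$ or $\hat A^\dagger$, possibly controlled. A *run* is any circuit containing at most $M=2d+1$ calls, followed by measurement of all qubits. Only classical information passes between runs, as in [10].

An *$(\epsilon,\delta,M)$-algorithm* is a possibly randomised procedure built from runs whose output satisfies $P(|\tilde a-a|>\epsilon)\le\delta$ for every $\hat A$. Its total number of calls $N$ may be random. We write

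$$L=\ln(1/\delta),\qquad N_*=\frac{L}{M\epsilon^2},\qquad \phi(s)=\arcsin\sqrt s .$$

### 2.2 Maximum-likelihood QAE

A circuit with $(m-1)/2$ Grover iterations makes $m$ calls and returns a good outcome with probability $\sin^2(m\phi(a))$. MLQAE maximises the joint likelihood of data taken at several depths. Treating the estimate as Gaussian, Callison and Browne [4] obtain, for the exponential depth schedule and large $M$,

$$N\approx\frac{3\,\mathrm{erfinv}^2(1-\delta)}{4M\epsilon^2}.\tag{1}$$

As $\delta\to0$, $\mathrm{erfinv}^2(1-\delta)\sim L$.

At the exceptional values $a=\sin^2(j\pi/2M)$, the deepest circuit has a deterministic outcome. It cannot distinguish a nearby amplitude from its mirror image, and (1) fails. The remedy in [4], supported by simulation, is to spread the shots over neighbouring depths.

### 2.3 Other approaches

The trade-off between depth and calls was developed in [5–8]. Erle and Koczor [9] obtained guarantees uniform in the Grover angle. Ambainis, Gilyén and Kokainis [10] proved the tight order $\Theta(1/\epsilon+1/(M\epsilon^2))$ at constant confidence. Lu and Lin [11] and Labib [12] studied improved schedules numerically against Cramér–Rao benchmarks. The most favourable such benchmark puts every shot at full depth, which replaces $3/4$ in (1) by $1/2$.

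Our method draws on several earlier ideas. Nulling a signal to discriminate between states goes back to Kennedy [13], and Girotti, Godley and Guţă [14] use displaced nulls to attain the quantum Cramér–Rao bound. Estimation within a fixed tolerance is studied in [15], and with sequential likelihood tests in [16]. Choosing experiments by a max–min relative entropy is due to Chernoff [17], and guessing before confirming is familiar from feedback coding [18]. Our lower bound handles the many acceptable outputs in the manner of Degenne and Koolen [19]. What we add is the exact solution of the resulting design problem, and the proof that it governs all depth-limited circuits.

## 3 Targeting a desired precision

### 3.1 Optimal numbers of calls

Let
$$\kappa=2+\tfrac32\ln3=3.6479\ldots$$

**Theorem 1.** *Let $M\to\infty$, $M\epsilon\to0$ and $\delta\to0$, at arbitrary relative rates.*

*(i) There is an $(\epsilon,\delta,M)$-algorithm with*
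$$\mathbb E N\le\Big(\frac{4a(1-a)}{\kappa}+o(1)\Big)N_*$$
*uniformly in $a\in[0,1]$. It uses two batches of parallel runs, and a third with probability $o(1)$. It always has $N=O(N_*)$.*

*(ii) For every fixed $a\in(0,1)$, there is an instance with amplitude $a$ on which any $(\epsilon,\delta,M)$-algorithm has $N\ge(4a(1-a)/\kappa-o(1))N_*$ with probability $1-o(1)$.*

**Theorem 2.** *Let $M\to\infty$ and $M\epsilon\to0$.*

*(i) Uniformly in $\delta\in(0,\frac12]$, there is an $(\epsilon,\delta,M)$-algorithm that runs a fixed list of circuits and has*
$$N=(1+o(1))\frac{\mathrm{erfinv}^2(1-\delta)}{2M\epsilon^2}.$$

*(ii) Let also $\delta\to0$. Any $(\epsilon,\delta,M)$-algorithm whose sequence of circuits is independent of the outcomes has worst-case $\mathbb EN\ge(\frac12-o(1))N_*$. This holds even if the outcomes determine when it stops.*

The worst-case constants at high confidence are therefore as follows.

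| Method | $\mathbb EN/N_*$ |
|---|---|
| Prediction (1) of [4] | $0.75$ |
| Optimal non-adaptive algorithm | $0.5$ |
| Optimal algorithm | $1/\kappa=0.2741\ldots$ |

Theorem 2(ii) covers the non-adaptive methods of [3, 4, 9, 10, 12]. No retuning of their schedules or estimators can match Theorem 1.

### 3.2 Shifted Grover circuits

Our algorithms adjust the amplitude with ancillas, a device related to those in [2, 20]. Fix $\gamma\in(0,\frac14]$ and put $w=1-3\gamma$. For a *shift* $b\in[\gamma,2\gamma]$, prepare two ancilla qubits in the state
$$\sqrt w\,|00\rangle+\sqrt b\,|01\rangle+\sqrt{1-w-b}\,|10\rangle .$$
Declare an outcome good if the ancillas read $01$, or if they read $00$ and the original flag is good. The amplitude becomes $b+wa\in[\gamma,1-\gamma]$. For odd $m$, the corresponding Grover circuit gives a good outcome with probability

$$p_{m,b}(a)=\sin^2\big(m\,\phi(b+wa)\big).\tag{2}$$

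Our algorithms use only these circuits, so they need no controlled $\hat A$ and no Fourier transform.

We also need a preliminary estimator whose constant is unimportant. Its order of cost is known [10]. Appendix A gives a construction from the circuits (2).

**Lemma 1.** *For $\epsilon'\le1/M$ and $\delta'\le\frac12$, there is an $(\epsilon',\delta',M)$-algorithm $\mathrm{Pilot}(\epsilon',\delta')$ that runs a fixed list of shifted circuits and makes $O(\ln(1/\delta')/(M\epsilon'^2))$ calls.*

Theorem 2(i) follows by spreading full-depth shots over many shifts and discarding the one shift that lands near an exceptional value. The proof is in appendix B.

## 4 Exceptional values as a resource

Measure amplitudes from a candidate estimate, in units of $\epsilon$. Suppose that a zero of (2) is placed at position $x$. At position $y$, good outcomes are then rare, with probability approximately proportional to $(x-y)^2$.

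Let $D(p\|q)=p\ln(p/q)-p+q$ be the relative entropy of Poisson distributions. When the candidate is right, the normalised rate at which evidence accumulates against $y$ is

$$k(x,y)=D\big(x^2\,\|\,(x-y)^2\big)=y^2-2xy-2x^2\ln|1-y/x| .\tag{3}$$

For a distant zero, $k(x,y)\to2y^2$. This is the Fisher-information approximation, and its minimum over the unacceptable positions $|y|\ge1$ is $2$.

Nearby zeros do better. An equal mixture of $x=\pm2/\sqrt3$ gives the rate $y^2-\frac43\ln|1-\frac34y^2|$, whose minimum over $|y|\ge1$ is $8/3$. The best mixture solves an equilibrium problem for a logarithmic potential, of the type treated in [21].

**Lemma 2.** *The measure*
$$\mu(dx)=\frac1{\pi|x|}\sqrt{\frac{4-x^2}{x^2-1}}\,dx,\qquad1<|x|<2,$$
*is a probability measure. The function $K(y)=\int k(x,y)\,\mu(dx)$ is continuous, and $K(y)\ge\kappa$ for $|y|\ge1$.*

*Proof.* Put $\nu(dX)=\pi^{-1}\sqrt{(4-X)/(X-1)}\,dX$ on $(1,4)$. Cauchy's formula around this interval gives
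$$\int\frac{\nu(dX)}{z-X}=1-\sqrt{\frac{z-4}{z-1}} .$$
Setting $z=0$ shows that $\mu$ has mass $\int\nu(dX)/X=1$. By the symmetry of $\mu$,
$$K(y)=y^2-\int\ln|1-y^2/X|\,\nu(dX)=\mathrm{Re}\int_0^{y^2}\sqrt{\frac{z-4}{z-1}}\,dz,$$
along a path in the upper half-plane. The potential is continuous because $\nu$ has a density in $L^{3/2}$. The last integrand is imaginary on $(1,4)$ and positive on $(4,\infty)$. Hence, for $|y|\ge1$,
$$K(y)\ge\int_0^1\sqrt{\frac{4-z}{1-z}}\,dz=2\int_0^1\sqrt{3+v^2}\,dv=\kappa.\qquad\square$$

An algorithm might also report an estimate that is off centre by an amount $t$. The next lemma, proved in appendix C, shows that no choice of zeros and offset exceeds $\kappa$.

**Lemma 3.** *For each $t\in(-1,1)$, there is a probability measure $\rho_t$ on $\Gamma_t=\{y:1\le|y+t|\le2\}$, with density in $L^{3/2}$, such that $\int k(x,y)\,\rho_t(dy)\le\kappa$ for all real $x$.*

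## 5 Steering algorithm

Fix $\gamma$ as in section 3.2. A constant $\xi=\xi(\gamma)\in(0,1)$ will be chosen below.

> **Algorithm 1: steered amplitude estimation**
>
> 1. Compute $a_1=\mathrm{Pilot}(\epsilon/\gamma,\delta/3)$ and $a_0=\mathrm{Pilot}(\xi\epsilon,\gamma)$. If $|a_0-a_1|>2\epsilon/\gamma$, go to step 5.
> 2. Choose a zero $e=\sin^2(j\pi/M)$, $0\le j\le d$, such that $b_0=e-wa_0\in[4\gamma/3,5\gamma/3]$. Set
> $$u=\frac{Mw\epsilon}{2\sqrt{e(1-e)}},\qquad n=\Big\lceil\frac{(1+\gamma)\ln(3/\delta)}{\kappa u^2}\Big\rceil .$$
> 3. Draw $x_1,\dots,x_n$ independently from $\mu$. For each $i$, run the $M$-call circuit with shift $b_0-w\epsilon x_i$.
> 4. Let $\mathcal L(y)$ be the likelihood of these $n$ outcomes at amplitude $a_0+y\epsilon$. If $\max_{1\le|y|\le3/\gamma}\mathcal L(y)\le\frac\delta3\mathcal L(0)$, return $a_0$.
> 5. Return $\mathrm{Pilot}(\epsilon,\delta/3)$.

Consecutive zeros are at most $\pi/M$ apart. For large $M$ and small $\epsilon$, step 2 is therefore possible and all shifts lie in $[\gamma,2\gamma]$. We use (2) to define $\mathcal L(y)$ even when $a_0+y\epsilon$ is slightly outside $[0,1]$. The next three subsections prove Theorem 1(i).

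### 5.1 Failure probability

Write the true amplitude as $a=a_0+y_0\epsilon$. A wrong answer requires that $a_1$ misses its precision, or that step 5 fails, or that step 4 accepts while $1<|y_0|\le3/\gamma$. The first two events each have probability at most $\delta/3$.

For the third, condition on step 1 and on the $x_i$. Summing over accepted records gives
$$\sum\mathcal L(y_0)\le\frac\delta3\sum\mathcal L(0)\le\frac\delta3 .$$
The total failure probability is at most $\delta$.

### 5.2 Acceptance of a good candidate

We show that step 4 accepts with probability $1-o(1)$ whenever $|y_0|\le\xi$. All estimates are uniform in $y_0$ and $e\in[\gamma,1-\gamma]$.

Since $u\to0$, the probability of a good outcome is
$$\sin^2\!\big(M[\phi(e+w\epsilon(y-x))-\phi(e)]\big)=(1+o(1))\,u^2(x-y)^2,\tag{4}$$
uniformly for $|x|\le2$ and $|y|\le3/\gamma$.

Let $h_i\in\{0,1\}$ indicate a good outcome, and put $H=\sum_ih_i$ and $\tau=nu^2\to\infty$. For $\zeta>0$, define
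$$g(x,y)=\ln\frac{x^2}{(x-y)^2+\zeta},\qquad G(y)=\frac1\tau\sum_ih_i\,g(x_i,y)+\frac1n\sum_i\big[(x_i-y)^2-x_i^2\big].$$
By (4), a good outcome contributes at least $g(x_i,y)-o(1)$ to $\ln[\mathcal L(0)/\mathcal L(y)]$. A bad outcome contributes $u^2[(x_i-y)^2-x_i^2+o(1)]$. Thus
$$\frac1\tau\ln\frac{\mathcal L(0)}{\mathcal L(y)}\ge G(y)-o(1)\,(1+H/\tau).\tag{5}$$

For fixed $\zeta$, both $H/\tau$ and $G(y)$ have variance $O(1/\tau)$. The mean of $H/\tau$ is at most $9+o(1)$, so $H/\tau\le10$ with probability $1-o(1)$. On that event $G$ has a bounded Lipschitz constant. Chebyshev's inequality on arbitrarily fine fixed grids then shows that the difference between $G(y)$ and
$$\int\big[(x-y_0)^2g(x,y)+(x-y)^2-x^2\big]\,\mu(dx)\tag{6}$$
tends to zero in probability, uniformly in $y$.

At $y_0=0$, expression (6) increases to $K(y)$ as $\zeta\downarrow0$. By Dini's theorem, this convergence is uniform on $1\le|y|\le3/\gamma$. Lemma 2 lets us choose $\zeta$, and then $\xi$, so that (6) exceeds $\kappa/(1+\gamma/2)$ on this range for all $|y_0|\le\xi$.

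With probability $1-o(1)$, inequality (5) now gives
$$\ln\frac{\mathcal L(0)}{\mathcal L(y)}\ge\frac{\tau\kappa}{1+\gamma}\ge\ln\frac3\delta$$
throughout the range, so step 4 accepts.

### 5.3 Number of calls

By Lemma 1, step 1 costs $(O(\gamma^2)+o(1))N_*$. Step 3 costs
$$Mn=(1+\gamma+o(1))\,\frac{4e(1-e)}{\kappa w^2}\,N_* .$$
This is always $O(N_*)$. With probability at least $1-\gamma$ we have $|y_0|\le\xi$, and then $|e-a|\le2\gamma+\epsilon$. Step 5 costs $O(N_*)$, and by section 5.2 it is reached with probability at most $\gamma+o(1)$. Hence
$$\mathbb EN\le\big(4a(1-a)/\kappa+O(\gamma)+o(1)\big)N_*,$$
with an absolute constant in $O(\gamma)$. Letting $\gamma\to0$ sufficiently slowly proves Theorem 1(i). $\square$

## 6 Optimality

### 6.1 Information from an arbitrary run

Take $\hat A$ to be the one-qubit rotation through $\theta=\phi(a)$, with good state $|1\rangle$. Every call has the form $e^{i\theta\hat H}$ with $\|\hat H\|\le1$. The final state $\psi(\theta)$ of a run with $m$ calls is therefore entire in $\theta$. By the product rule, its $q$th derivative has norm at most $m^q$ for real $\theta$.

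Choose a unit $\ell$ with $M\ell\to0$. Expand the amplitude of outcome $j$ as
$$f_j(z)=\psi_j(\theta+\ell z)=\alpha_j+\beta_jz+r_j(z),\qquad r_j(0)=r_j'(0)=0 .$$
For functions, let $\|\cdot\|$ be the supremum norm on $|z|\le5$. Taylor's series and Minkowski's inequality give
$$\sum_j|\beta_j|^2\le(m\ell)^2,\qquad\sum_j\|r_j\|^2=O\big((m\ell)^4\big).\tag{7}$$

Let $\rho$ be a probability measure on $[-3,3]$ with density in $L^{3/2}$. For an entire function $f=\alpha+\beta z+r$ of this form, define
$$Z(f)=\int\ln\frac{|\alpha|^2}{|f(y)|^2}\,\rho(dy),\qquad T(f)=\int D\big(|\alpha|^2\,\|\,|f(y)|^2\big)\,\rho(dy),$$
with $Z(f)=0$ if $\alpha=0$. The following lemma is proved in appendix D.

**Lemma 4.** *There is a constant $C$, and for each $\eta>0$ there are constants $C_\eta$ and $X_\eta$, all depending on $\rho$, such that:*

*(a) $|\alpha|^2Z(f)^2$ and $T(f)$ are both at most $C(|\beta|^2+\|r\|^2)$;*

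*(b) $T(f)\le\big(\sup_{x\in\mathbb R}\int k(x,y)\rho(dy)+\eta\big)|\beta|^2+C_\eta\|r\|^2$;*

*(c) if $|\alpha|\ge X_\eta|\beta|$, then $T(f)\le\big(2\int y^2\rho(dy)+\eta\big)|\beta|^2+C_\eta\|r\|^2$.*

Let $Z=Z(f_j)$, where $j$ is the random outcome at angle $\theta$. Since $\sum_j|f_j(y)|^2=1$ for real $y$, we have $\mathbb EZ=\sum_jT(f_j)$. For $\rho=\rho_t$, Lemmas 3 and 4 and (7) give
$$\mathbb EZ\le(\kappa+\eta+o(1))(m\ell)^2,\qquad\mathbb EZ^2=O\big((m\ell)^2\big).\tag{8}$$

### 6.2 Adaptive algorithms

We prove Theorem 1(ii). Fix $\eta\in(0,\frac14)$, clip the output $\tilde a$ to $[0,1]$, and set
$$\ell=\frac{(1+2\eta)\epsilon}{2\sqrt{a(1-a)}},\qquad Y=\frac{\phi(\tilde a)-\theta}{\ell}.$$
Write $P_y$ for probabilities at angle $\theta+\ell y$. Since $1/(1+2\eta)<1-\eta$, correctness implies, for small $\epsilon$,
$$P_y(|Y-y|>1-\eta)\le\delta\qquad(|y|\le3).\tag{9}$$

Let $\mathcal T\subset[-1+\eta,1-\eta]$ be a finite $\eta/2$-net, and put $E_t=\{|Y+t|\le\eta/2\}$. By (9), some $E_t$ with $t\in\mathcal T$ occurs with $P_0$-probability at least $1-\delta$. Also by (9), $P_y(E_t)\le\delta$ for every $y\in\Gamma_t$.

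Let $Z_t^{\rm tot}$ be the sum over all runs of the variables $Z$ defined with $\rho_t$. For each value of the algorithm's random seed and each record $h$, Jensen's inequality gives
$$\int P_y(h)\,\rho_t(dy)\ge P_0(h)\,e^{-Z_t^{\rm tot}(h)} .$$
Summing over records and averaging over the seed,
$$P_0\big(E_t,\ Z_t^{\rm tot}\le(1-\eta)L\big)\le\delta\,e^{(1-\eta)L}=\delta^\eta.\tag{10}$$

Now put
$$N_0=\frac{(1-2\eta)L}{(\kappa+2\eta)M\ell^2},$$
and halt the algorithm before any run that would take its total above $N_0$. The halted algorithm has $\sum_i(m_i\ell)^2\le MN_0\ell^2$. By (8), the conditional means of its increments $Z$ sum to at most $(1-2\eta)L$. The centred increments form a martingale with variance $O(L)$. Chebyshev's inequality gives
$$P_0\big(N\le N_0,\ Z_t^{\rm tot}>(1-\eta)L\big)=O(1/L).$$
Together with (10), this yields
$$P_0(N\le N_0)\le\delta+|\mathcal T|\big(\delta^\eta+O(1/L)\big)\to0 .$$
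Finally, $N_0=(1-O(\eta))\,4a(1-a)N_*/\kappa$, and $\eta$ is arbitrary. $\square$

### 6.3 Non-adaptive algorithms

To prove Theorem 2(ii), we show that a preset schedule cannot keep zeros close to every angle. Let $I=[\pi/4,\pi/4+\lambda]$ with $\lambda=\sqrt{\epsilon/M}$, and take $\ell=(1+2\eta)\epsilon$. Then (9) holds for all $\theta\in I$.

Replace $\rho_t$ by the uniform measure on $[1-t,1-t+\eta]$ for $t\ge0$, and on $[-1-t-\eta,-1-t]$ for $t<0$. These measures lie in $\Gamma_t$ and have second moment at most $(1+\eta)^2$. Lemma 4(a,c), with $X$ the largest $X_\eta$ over $t\in\mathcal T$, gives
$$\mathbb EZ\le(2+O(\eta)+o(1))(m\ell)^2+C\ell^2B(\theta),$$
where
$$B(\theta)=\sum_j|\psi_j'(\theta)|^2\,\mathbf 1\{|\psi_j(\theta)|<X\ell\,|\psi_j'(\theta)|\}.$$

Consider one component $f=\psi_j$, and put $c=f'(\pi/4)$ and $V=\int_I|f''|$.

- If $V<|c|/2$, then $|c|/2\le|f'|\le3|c|/2$ on $I$, and $\mathrm{Re}(f/c)$ has derivative at least $\frac12$. The indicator is nonzero on a set of length at most $6X\ell$. The contribution to $\int_IB$ is at most $54(X\ell/\lambda)\int_I|f'|^2$.
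- Otherwise $|f'|\le3V$ on $I$. The contribution is at most $9\lambda V^2\le9\lambda^2\int_I|f''|^2$.

Summing over components,
$$\frac1\lambda\int_IB\le\frac{54X\ell m^2}{\lambda}+9\lambda^2m^4=O\big(\sqrt{M\epsilon}\big)\,m^2 .$$

Truncate the schedule at any fixed multiple of $N_*$ calls. Its distribution does not depend on $\theta$, so for some $\theta\in I$ the sum $\ell^2\sum_iB_i(\theta)$ over its runs has expectation $o(L)$. By Markov's inequality, the extra terms in $\mathbb EZ$ total at most $\eta L$ with probability $1-o(1)$. At this angle, the argument of section 6.2 applies with $2+O(\eta)$ in place of $\kappa$. Thus $N\ge(\frac12-O(\eta))N_*$ with probability $1-o(1)$. $\square$

## 7 Summary and further work

The optimal worst-case expected cost of depth-limited amplitude estimation at high confidence is
$$(1+o(1))\,\frac{\ln(1/\delta)}{(2+\frac32\ln3)\,M\epsilon^2}.$$
This is smaller than the prediction of [4] by a factor of about $2.74$, and smaller than the cost of any non-adaptive algorithm by a factor of about $1.82$. There is no conflict with the Cramér–Rao inequality. That inequality constrains the variance, whereas Algorithm 1 improves the probability of an error larger than $\epsilon$.

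The results are asymptotic, and we have not determined the gain from steering at moderate values such as $\delta=0.01$. The gain concerns expected and typical cost, and we have not found the optimal adaptive constant under a strict cap on $N$. Finally, as in [4], noise enters only through the depth limit. Noise fills in the zeros of (2), and it would be useful to know how much of the gain survives.

## Appendix A: The pilot estimator

We use a multiscale construction in the style of [22]. Take $w=\frac14$. For odd $m$, use the two shifts $b=\frac14$ and $b=\frac14+\frac1{4m}$. We claim that
$$m|a-a'|\le3\quad\Longrightarrow\quad\max_b|p_{m,b}(a)-p_{m,b}(a')|\ge\frac{m|a-a'|}{30}.\tag{11}$$

Write the difference as $\sin^2U-\sin^2V=\sin(U+V)\sin(U-V)$. On $[\frac14,\frac34]$ we have $1\le\phi'\le2/\sqrt3$. Hence $m|a-a'|/4\le|U-V|<\pi/2$, which gives $|\sin(U-V)|\ge m|a-a'|/(2\pi)$. Changing the shift changes $U+V$ by between $\frac12$ and $1/\sqrt3$, so one of the shifts has $|\sin(U+V)|\ge\sin\frac14$. This proves (11).

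Let $3^J\le M<3^{J+1}$. For $m=3^j$, $0\le j\le J$, estimate both probabilities, each with failure probability $\delta'2^{j-J-2}$. Use tolerance $1/60$ for $j<J$, and $3^J\epsilon'/60$ for $j=J$. Return any $a'\in[0,1]$ consistent with all the estimates, or $0$ if there is none.

With probability at least $1-\delta'$, the true amplitude is consistent. Induction with (11) then gives $3^j|a-a'|\le1$ for $j<J$, and finally $|a-a'|\le\epsilon'$. By Hoeffding's inequality, the number of calls needed is
$$O\Big(\sum_{j<J}3^j\big[\ln(1/\delta')+J-j\big]+\frac{\ln(1/\delta')}{3^J\epsilon'^2}\Big)=O\Big(\frac{\ln(1/\delta')}{M\epsilon'^2}\Big),$$
since $M\epsilon'\le1$. $\square$

## Appendix B: The optimal non-adaptive algorithm

Let $z=\sqrt2\,\mathrm{erfinv}(1-\delta)$. For $\delta\le\frac12$ we have $z^2>0.4$ and $L=O(z^2)$. Fix a small $\gamma$ and put $J=\lceil1/\gamma\rceil$.

In a single batch, compute $a_1=\mathrm{Pilot}(\epsilon/\gamma,\gamma^2\delta)$ and take $n$ shots of the $M$-call circuit at each shift
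$$b_j=\gamma+\frac{j\sqrt\gamma}{JM},\qquad1\le j\le J.$$
Here $n$ is the least integer such that
$$n':=n(J-1)\ge\frac{(1+\gamma)^2z^2}{4M^2w^2\epsilon^2}.$$
The total cost is $(1+O(\gamma)+o(1))\,z^2/(4M\epsilon^2)$.

On $[\gamma,1-\gamma]$ we have $1\le\phi'\le\gamma^{-1/2}$. The phases $\vartheta_j=M\phi(b_j+wa_1)$ are therefore at least $\sqrt\gamma/J$ apart and span at most $1$. At most one is within $\sqrt\gamma/(3J)$ of a multiple of $\pi/2$. Discard that shift, or the last shift if there is none.

For the remaining shifts, let $h_j$ count the good outcomes and define
$$F(a')=\sum_j\frac{2}{\sin2\vartheta_j}\big(h_j-n\,p_{M,b_j}(a')\big).$$
Return the minimiser of $|F|$ on $|a'-a_1|\le2\epsilon/\gamma$. The phases vary by $o(1)$ on this interval, so $-F'\ge(2-o(1))n'Mw$ there.

Condition on a successful pilot. Then $F(a)$ is a sum of $n'$ independent, centred, uniformly bounded variables, each with variance $1+o(1)$. By the slope bound, an error larger than $\epsilon$ requires
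$$|F(a)|>(1+\gamma/2)\,z\sqrt{n'}.\tag{12}$$

By passing to subsequences, it suffices to treat two cases.

- If $\delta$ is bounded below, the central limit theorem bounds the probability of (12) by $e^{-\gamma/5}\delta+o(1)$. Here we used the Gaussian tail inequality $Q(z+s)\le e^{-zs}Q(z)$.
- If $\delta\to0$, then $z^2\sim2L$ and $z/\sqrt{n'}=O(M\epsilon)\to0$. Bernstein's inequality gives the bound $2\exp[-((1+\gamma/2)^2-o(1))L]=o(\delta)$.

For small $\gamma$ we have $e^{-\gamma/5}+\gamma^2<1$. The failure probability, including that of the pilot, is therefore eventually at most $\delta$. Letting $\gamma\to0$ slowly proves Theorem 2(i). $\square$

## Appendix C: Proof of Lemma 3

Since $k(-x,-y)=k(x,y)$, assume $t\ge0$. Put
$$R(s)=\sqrt{(1-s^2)(4-s^2)},\qquad S(z)=R(z+t).$$
Choose $S$ analytic off $\Gamma_t$ and positive on the gap $(-1-t,1-t)$. Then $S(z)\sim-z^2$ at infinity, and $S<0$ on the two outer real rays. Its boundary value from above on $\Gamma_t$ is $-i\,\mathrm{sgn}(y)|S(y)|$.

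**Construction.** Choose a nonzero real polynomial $P$ of degree at most two such that
$$\omega(z)=\frac{P(z)}{z^3S(z)}$$
integrates to zero over each outer ray. This is possible because there are only two linear conditions. The polynomial must change sign on each ray, so it has one simple root on each and no others. Take $P>0$ between the roots, and scale it so that
$$\rho_t(dy)=\frac{P(y)\,dy}{2\pi|y|^3|S(y)|}$$
is a probability measure on $\Gamma_t$. Its density has only inverse square-root singularities, so it lies in $L^{3/2}$.

Let $m_1,m_2$ be the first two moments of $\rho_t$. Cauchy's formula and the decay $\omega=O(z^{-3})$ give
$$\omega(z)=\frac{2(\kappa_t-m_2)}{z^3}+\frac{2m_1}{z^2}+\frac2z-2\int\frac{\rho_t(dy)}{z-y},$$
where the coefficient of $z^{-3}$ defines the real number $\kappa_t$. By (3), the function
$$W(x)=\frac1{x^2}\Big(\int k(x,y)\,\rho_t(dy)-\kappa_t\Big)$$
is the real part of a primitive of $\omega$. It is continuous for $x\ne0$ and vanishes at $\pm\infty$.

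The ray conditions make $W$ vanish at the outer endpoints of $\Gamma_t$. Since $\omega$ is imaginary on $\Gamma_t$, we have $W=0$ throughout $\Gamma_t$. On each outer ray, read from left to right, $W'$ is first negative and then positive, so $W\le0$. In the gap, $W'$ has the sign of $x$, so again $W\le0$. Including $x=0$ by continuity,
$$\int k(x,y)\,\rho_t(dy)\le\kappa_t\quad\text{for all real }x,\text{ with equality on }\Gamma_t.\tag{13}$$

**A formula for $\kappa_t$.** Let
$$h(z)=\frac{2R(t)+cz-z^2}{S(z)},$$
with $c$ chosen so that $yh(y)$ integrates to zero over the gap. Explicitly,
$$c=\frac{t\,(2R(t)-3v-t^2)}{v+t^2},\qquad v=\frac{\int_{-1}^1s^2\,ds/R(s)}{\int_{-1}^1ds/R(s)}\in(0,1).$$
We have $h(\infty)=1$ and $h(0)=2$. Cauchy's formula therefore gives
$$h(z)=1+\int\frac{x}{x-z}\,\sigma(dx)$$
for a real signed measure $\sigma$ on $\Gamma_t$, with mass one and density in $L^{3/2}$.

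Since $\partial_yk=2y\,[1+x/(x-y)]$,
$$\int k(x,y)\,\sigma(dx)=\mathrm{Re}\int_0^y2z\,h(z)\,dz .$$
This is constant on each interval of $\Gamma_t$, and the choice of $c$ makes the two constants equal. Integrating against $\rho_t$, and using Fubini's theorem and (13), identifies that constant as $\kappa_t$. With $q(s)=2R(t)+c(s-t)-(s-t)^2$, we obtain
$$\kappa_t=\int_{-1}^1\frac{|s-t|\,q(s)}{R(s)}\,ds=2\int_t^1\frac{(s-t)\,q(s)}{R(s)}\,ds.\tag{14}$$
At $t=0$ this is the integral evaluated in Lemma 2, so $\kappa_0=\kappa$. It remains to show that $\kappa_t\le\kappa$.

**Case $c\ge0$.** We compare the three terms in the first integral of (14) with their values at $t=0$.

The integral $\int|s-t|(s-t)\,ds/R$ vanishes at $t=0$ and decreases with $t$. The integral $\int|s-t|^3ds/R$, which is subtracted, is even and convex in $t$, so it is smallest at $t=0$.

For the remaining term, put $J(t)=\int_{-1}^1|s-t|\,ds/R$. Then $J(t)\ge J(0)=\ln3>1$, and
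$$J'(t)=2\int_0^t\frac{ds}{R(s)}\le\frac{2t}{R(t)},\qquad R'(t)=-t\,\frac{(1-t^2)+(4-t^2)}{R(t)}\le-2t .$$
Thus $(RJ)'\le2t(1-J)\le0$. No term exceeds its value at $t=0$, so $\kappa_t\le\kappa$.

**Case $c<0$.** Here $2R(t)<3+t^2$, which forces $t>\frac14$. For $t\le s<1$,
$$q(s)\le2R(t),\qquad\frac{R(t)}{R(s)}\le\frac2{\sqrt3}\sqrt{\frac{1-t}{1-s}} .$$
The second integral in (14) gives
$$\kappa_t\le\frac{32}{3\sqrt3}(1-t)^2<2\sqrt3<\kappa.\qquad\square$$

## Appendix D: Proof of Lemma 4

**Part (a).** Put $\Delta=\|f-\alpha\|\le5|\beta|+\|r\|$. If $\alpha=0$, then $T(f)\le\Delta^2$ and we are done.

Otherwise, $v=\ln(\|f\|/|f|)$ is nonnegative and superharmonic on $|z|<5$. It is the sum of a nonnegative harmonic function and the disc's Green functions $\mathcal G(\cdot,z_0)$ at the zeros $z_0$ of $f$. We claim that the $\rho$-average of each summand is at most a constant times its value at $0$.

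For the harmonic part, and for zeros with $|z_0|\ge4$, this is Harnack's inequality. For $|z_0|<4$, we have $\mathcal G(0,z_0)\ge\ln\frac54$, while $\mathcal G(y,z_0)\le\ln(10/|y-z_0|)$ has bounded $\rho$-average by Hölder's inequality. This proves the claim, and so
$$|Z(f)|=2\Big|\int v\,d\rho-v(0)\Big|\le Cv(0)\le C\Delta/|\alpha| .$$

If $\Delta\le|\alpha|/2$, the inequality $D(p\|q)\le(p-q)^2/q$ gives $T(f)=O(\Delta^2)$. Otherwise $T(f)\le|\alpha|^2|Z(f)|+\|f\|^2=O(\Delta^2)$.

**Parts (b) and (c).** Let $\zeta\in(0,1)$ be small, depending on $\eta$ and $\rho$. If $\|r\|\ge\zeta|\beta|$, both claims follow from (a). Otherwise put $x=-\alpha/\beta\in\mathbb C$ and $\chi(y)=y+r(y)/\beta$, so that
$$\frac{T(f)}{|\beta|^2}=\int D\big(|x|^2\,\|\,|x-\chi(y)|^2\big)\,\rho(dy).\tag{15}$$
On $[-3,3]$ we have $|\chi(y)-y|\le\zeta$, and Cauchy's estimate gives $\mathrm{Re}\,\chi'\ge\frac12$.

For large $|x|$, Taylor expansion bounds the integrand by $2|\chi(y)|^2+O(1/|x|)$. Choosing $X_\eta$ large and $\zeta$ small proves (c). It also proves (b) for $|x|\ge X_\eta$, because $2\int y^2d\rho$ is the limit of $\int k(x,y)\rho(dy)$ as real $x\to\infty$.

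For $|x|\le X_\eta$, the bound on $\mathrm{Re}\,\chi'$ makes $\ln|x-\chi(y)|$ uniformly bounded in $L^3([-3,3])$. By Hölder's inequality, the set $|y-x|\le s$ contributes to (15) an amount that tends to zero uniformly as $s\to0$. Off this set, the integrand converges uniformly as $\zeta\to0$. Hence, for small $\zeta$, replacing $\chi(y)$ by $y$ changes (15) by at most $\eta$.

Finally, $|x-y|^2$ is a convex combination of $(|x|-y)^2$ and $(|x|+y)^2$, with weights independent of $y$. Since $D$ is convex in its second argument, the resulting integral is at most $\max_\pm\int k(\pm|x|,y)\,\rho(dy)$. This proves (b). $\square$

## References

[1] A. Montanaro, Quantum speedup of Monte Carlo methods, *Proc. R. Soc. A* 471, 20150301 (2015).

[2] G. Brassard, P. Høyer, M. Mosca and A. Tapp, Quantum amplitude amplification and estimation, *Contemp. Math.* 305, 53 (2002).

[3] Y. Suzuki et al., Amplitude estimation without phase estimation, *Quantum Inf. Process.* 19, 75 (2020).

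[4] A. Callison and D. E. Browne, Improved maximum-likelihood quantum amplitude estimation, arXiv:2209.03321.

[5] T. Giurgica-Tiron et al., Low depth algorithms for quantum amplitude estimation, *Quantum* 6, 745 (2022).

[6] P. Rall and B. Fuller, Amplitude estimation from quantum signal processing, arXiv:2207.08628.

[7] D.-L. Vu, B. Cheng and P. Rebentrost, Low depth amplitude estimation without really trying, arXiv:2410.01173.

[8] P.-W. Huang and B. Koczor, Low-depth amplitude estimation via statistical eigengap estimation, arXiv:2603.05475.

[9] J. Erle and B. Koczor, Optimal and practical amplitude estimation at any depth, arXiv:2608.24434.

[10] A. Ambainis, A. Gilyén and M. Kokainis, Tight bounds for hybrid quantum-classical query algorithms, arXiv:2610.06803.

[11] X. Lu and H. Lin, Random-depth quantum amplitude estimation, arXiv:2301.00528.

[12] F. Labib, Quantum amplitude estimation beyond power-of-two schedules, arXiv:2609.02715.

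[13] R. S. Kennedy, A near-optimum receiver for the binary coherent state quantum channel, *MIT RLE Quarterly Progress Report* 108, 219 (1973).

[14] F. Girotti, A. Godley and M. Guţă, Optimal estimation of pure states with displaced-null measurements, arXiv:2310.06767.

[15] J. J. Meyer et al., Quantum metrology in the finite-sample regime, arXiv:2307.06370.

[16] S. Morelli et al., Quantum sequential parameter testing, arXiv:2608.01248.

[17] H. Chernoff, Sequential design of experiments, *Ann. Math. Statist.* 30, 755 (1959).

[18] H. Yamamoto and K. Itoh, Asymptotic performance of a modified Schalkwijk–Barron scheme for channels with noiseless feedback, *IEEE Trans. Inf. Theory* 25, 729 (1979).

[19] R. Degenne and W. M. Koolen, Pure exploration with multiple correct answers, *NeurIPS* (2019).

[20] A. Manzano, D. Musso and Á. Leitao, Real quantum amplitude estimation, arXiv:2204.13641.

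[21] E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields*, Springer (1997).

[22] B. L. Higgins et al., Demonstrating Heisenberg-limited unambiguous phase estimation without adaptive measurements, *New J. Phys.* 11, 073023 (2009).
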